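\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\cond}{\triangleright}
\newcommand{\Ap}{\forall^{\circ}p\,}
\newcommand{\Ep}{\exists^{\circ}p\,}
\newcommand{\lgc}[1]{\mathsf{#1}}

\begin{document}
\title{A Short Proof of Uniform Lyndon Interpolation for Non-normal Modal and Conditional Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akbar Tabatabai, Iemhoff and Jalali proved uniform Lyndon interpolation for the modal logics $\lgc{E}$, $\lgc{M}$, $\lgc{EN}$, $\lgc{MN}$, $\lgc{MC}$, $\lgc{K}$ and the conditional logics $\lgc{CE}$, $\lgc{CM}$, $\lgc{CEN}$, $\lgc{CMN}$, $\lgc{CMC}$, $\lgc{CK}$, $\lgc{CKID}$. In this paper, their theorem is derived directly from the Hilbert-style axioms, without sequent calculi, cut elimination or possible worlds. The interpolant is computed from a disjunctive normal form, one literal at a time, and a single induction on modal depth shows it to be correct. The method also gives short proofs that $\lgc{CKCEM}$ and $\lgc{CKCEMID}$ have uniform interpolation but lack Lyndon interpolation, and that Craig interpolation fails for $\lgc{EC}$, $\lgc{ECN}$, $\lgc{CEC}$ and $\lgc{CECN}$.

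\medskip
\noindent\textbf{keywords.} uniform Lyndon interpolation, non-normal modal logics, conditional logics, disjunctive normal form.
\end{abstract}

\section{Introduction}
A logic has uniform interpolation (UIP) if every formula has a strongest consequence and a weakest premise that avoid a given atom. Pitts established this for intuitionistic logic \cite{Pitts}. Among modal logics it holds for $\lgc{GL}$ \cite{Shavrukov} and $\lgc{K}$ \cite{Ghilardi,Visser} and fails for $\lgc{S4}$ \cite{GZ}. Kurahashi \cite{Kurahashi} introduced uniform Lyndon interpolation (ULIP), where the positive and the negative occurrences of an atom can be eliminated separately, and proved it for $\lgc{K}$ and other normal logics.

This paper concerns non-normal modal logics and conditional logics \cite{Chellas}. In the weakest of these, the operators $\Box\beta$ and $\alpha\cond\beta$ are only required to respect provable equivalence. Santocanale and Venema proved UIP for the monotone logic $\lgc{M}$ \cite{SV}, and further logics were treated coalgebraically in \cite{Pattinson,SSP}. Akbar Tabatabai, Iemhoff and Jalali \cite{AIJ} then obtained ULIP for the thirteen logics listed in the abstract; see also the survey \cite[Section 4.2.3]{GJK}. Theirs is the only proof of the full result that we know. It uses cut-free sequent calculi, some from \cite{Orlandelli,PS} and five developed for the purpose. The interpolant of a sequent is defined by proof search and verified by a double induction, with seven separate arguments for the modal and conditional rules. More recently, Dvorkin \cite{Dvorkin1,Dvorkin2} proved ordinary Lyndon interpolation for many monotone modal logics by semantic means.

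Our proof follows the familiar one for classical logic. There, one writes a formula as a disjunction of consistent conjunctions of literals and erases the unwanted literal. This works because two consistent conjunctions can only contradict each other through one literal from each. We show that the same is true in the six basic conditional logics, after a small preparation of each conjunction (Lemma~\ref{Clash}). It then suffices to eliminate the atom from single literals, and this is done in the same way in all six logics. The modal logics and $\lgc{CKID}$ follow by translation. Nothing beyond classical propositional logic is assumed.

Several ingredients have a history. Computing uniform interpolants from normal forms is well known for $\lgc{K}$ \cite{CCMV,BCI} and is the method of \cite{SV} for $\lgc{M}$. For $\lgc{K}$, our preparation is the usual step of merging the boxes and copying their content into the diamonds, as in \cite{Bienvenu}. The consistency criterion in Lemma~\ref{Criterion} is of the kind used by Vardi \cite{Vardi}. It carries the information that \cite{AIJ} obtains from cut elimination, and we prove it with one truth assignment. From \cite{AIJ} we take the shape of the interpolants of conditional literals, the idea of guarding them by a provability test, the translations between the two languages, and the counterexamples in the last section. Our contribution is the reduction to a pair of literals, which respects polarities and replaces both the analysis of derivations and the logic-by-logic verification.

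Section~\ref{Prelim} fixes the notation and Section~\ref{Terms} studies conjunctions of literals. The main theorem is proved in Subsection~\ref{SecULIP}. Subsection~\ref{SecUIP} and Section~\ref{SecNeg} are not needed for it; they recover the results of \cite{AIJ} on the six remaining logics.

\section{Preliminaries}\label{Prelim}
Formulas are built from atoms and $\bot$ by $\wedge,\vee,\to$ and either a unary $\Box$ (the language $\mathcal{L}_\Box$) or a binary $\cond$ (the language $\mathcal{L}_\cond$). As usual, $\neg\phi$ is $\phi\to\bot$, $\top$ is $\neg\bot$, $\bigwedge\varnothing$ is $\top$ and $\bigvee\varnothing$ is $\bot$. The \emph{depth} $d(\phi)$ is the maximal nesting of $\Box$ or $\cond$ in $\phi$.

\begin{definition}
An occurrence of an atom is \emph{positive} if it lies in the left argument of an even number of occurrences of $\to$ and $\cond$, and \emph{negative} otherwise. The atoms with a positive (negative) occurrence in $\phi$ form the set $V^+(\phi)$ ($V^-(\phi)$), and $V(\phi)=V^+(\phi)\cup V^-(\phi)$. For $\circ\in\{+,-\}$, we call $\phi$ \emph{$p^\circ$-free} if $p\notin V^\circ(\phi)$.
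\end{definition}

The sign opposite to $\circ$ is written $\diamond$, and a statement about $V^\dagger$ is meant for both $\dagger\in\{+,-\}$. A \emph{logic} is a set of formulas, its \emph{theorems}, that contains the classical tautologies and is closed under modus ponens and substitution. When the logic $L$ is understood, $\phi\vdash\psi$ means that $\phi\to\psi\in L$, and $\phi\equiv\psi$ means that $\phi\vdash\psi\vdash\phi$. A finite set $S$ stands for $\bigwedge S$ in expressions such as $S\vdash\psi$, $V^\dagger(S)$ and $d(S)$. It is \emph{consistent} if $S\nvdash\bot$.

\begin{definition}
A logic has \emph{Lyndon interpolation (LIP)} if whenever $\phi\vdash\psi$, some $\theta$ satisfies $\phi\vdash\theta\vdash\psi$ and $V^\dagger(\theta)\subseteq V^\dagger(\phi)\cap V^\dagger(\psi)$. Writing $V$ for $V^\dagger$ gives \emph{Craig interpolation (CIP)}.
\end{definition}

\begin{definition}\label{DefULIP}
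A logic has \emph{ULIP} if for every formula $\phi$, atom $p$ and sign $\circ$ there is a formula $\Ep\phi$ such that
\begin{description}
\item[$(var)$] $\Ep\phi$ is $p^\circ$-free and $V^\dagger(\Ep\phi)\subseteq V^\dagger(\phi)$,
\item[$(i)$] $\phi\vdash\Ep\phi$,
\item[$(ii)$] if $\psi$ is $p^\circ$-free and $\phi\vdash\psi$, then $\Ep\phi\vdash\psi$,
\end{description}
and a formula $\Ap\phi$ satisfying the same conditions with every $\vdash$ reversed. Dropping all signs gives \emph{UIP}.
\end{definition}

Since $\neg\exists^\diamond p\,\neg\phi$ serves as $\Ap\phi$, only the existential interpolants have to be constructed. The following fact is standard.

\begin{theorem}\label{Implies}
ULIP implies UIP and LIP.
\end{theorem}
\begin{proof}
Given a finite list of signed atoms $p^\circ$, apply the operations $\Ep$ to $\phi$ in turn. By $(var)$, no step introduces a signed atom. So the result is a consequence of $\phi$ that is free of the whole list, and by $(ii)$ it implies every other such consequence. For UIP, use the list $p^+,p^-$. For LIP, list the signed atoms that occur in $\phi$ and not in $\psi$.
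\end{proof}

\subsection{Non-normal modal and conditional logics}
The logics $\lgc{E}$ and $\lgc{CE}$ are generated from the classical tautologies by modus ponens and, respectively, the rules
\[
\frac{\beta\leftrightarrow\delta}{\Box\beta\leftrightarrow\Box\delta}\ (E)
\qquad\qquad
\frac{\alpha\leftrightarrow\gamma\qquad\beta\leftrightarrow\delta}{(\alpha\cond\beta)\to(\gamma\cond\delta)}\ (CE).
\]
The other logics add the axiom schemes indicated in Figure~\ref{FigLogics}, where
\[
\begin{array}{ll}
(CM) & (\alpha\cond(\beta\wedge\delta))\to(\alpha\cond\beta)\wedge(\alpha\cond\delta),\\
(CC) & (\alpha\cond\beta)\wedge(\alpha\cond\delta)\to(\alpha\cond(\beta\wedge\delta)),\\
(CN) & \alpha\cond\top,\\
(ID) & \alpha\cond\alpha,\\
(CEM) & (\alpha\cond\beta)\vee(\alpha\cond\neg\beta),
\end{array}
\]
and $(M)$, $(C)$, $(N)$ are the first three schemes with $\Box$ in place of ``$\alpha\,\cond$''. A logic \emph{has} or \emph{lacks} a scheme according to this figure. The six conditional logics in the first six rows are called \emph{basic}. Note that a basic logic that has $(CC)$ also has $(CM)$.

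\begin{figure}[ht]
\centering
\begin{tabular}{ll@{\qquad}ll}
$\lgc{E}$ & none & $\lgc{CE}$ & none\\
$\lgc{EN}$ & $N$ & $\lgc{CEN}$ & $CN$\\
$\lgc{M}$ & $M$ & $\lgc{CM}$ & $CM$\\
$\lgc{MN}$ & $M,N$ & $\lgc{CMN}$ & $CM,CN$\\
$\lgc{MC}$ & $M,C$ & $\lgc{CMC}$ & $CM,CC$\\
$\lgc{K}$ & $M,C,N$ & $\lgc{CK}$ & $CM,CC,CN$\\
\hline
$\lgc{EC}$ & $C$ & $\lgc{CEC}$ & $CC$\\
$\lgc{ECN}$ & $C,N$ & $\lgc{CECN}$ & $CC,CN$\\
 & & $\lgc{CKID}$ & $CM,CC,CN,ID$\\
 & & $\lgc{CKCEM}$ & $CM,CC,CN,CEM$\\
 & & $\lgc{CKCEMID}$ & $CM,CC,CN,CEM,ID$
\end{tabular}
\caption{The logics and their axioms}\label{FigLogics}
\end{figure}

\subsection{Literals and valuations}
A formula is \emph{prime} if it is an atom or its main connective is $\Box$ or $\cond$. A \emph{literal} is a prime or a negated prime, and a \emph{term} is a finite set of literals. Put $\phi$ in disjunctive normal form over its outermost primes, by pushing negations inwards and distributing, and let $D(\phi)$ be the set of consistent terms that result. These steps preserve polarities, so
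\begin{equation}\label{DNF}
\phi\equiv\bigvee_{S\in D(\phi)}\bigwedge S,
\qquad\text{where } V^\dagger(S)\subseteq V^\dagger(\phi)\text{ and } d(S)\le d(\phi).
\end{equation}

A \emph{valuation} assigns truth values to the primes and is extended to all formulas by the classical truth tables. It is an \emph{$L$-valuation} if it satisfies all instances of the axioms of $L$, and the value of a non-atomic prime depends only on the $\equiv$-classes of its arguments. The second condition says that the conclusion of $(E)$ or $(CE)$ is true whenever the premises are theorems. Hence, by induction on derivations, an $L$-valuation satisfies every theorem of $L$. In particular, any term that it satisfies is consistent.

\section{Terms in Basic Conditional Logics}\label{Terms}
In this section, $L$ is a basic conditional logic. We determine when a term is inconsistent, and deduce that a conflict between two terms comes down to two literals.

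\begin{definition}
For primes $\pi$ and $\rho$, write $\pi\sqsubseteq\rho$ if they are the same atom, or if $\pi=\alpha\cond\beta$ and $\rho=\gamma\cond\delta$, where $\alpha\equiv\gamma$, $\beta\vdash\delta$ and, in case $L$ lacks $(CM)$, also $\delta\vdash\beta$.
\end{definition}

\begin{lemma}\label{Between}
Let $\alpha\cond\beta\sqsubseteq\gamma\cond\delta$. If $\gamma\vdash\chi\vdash\alpha$ and $\beta\vdash\eta\vdash\delta$, then
\[
\alpha\cond\beta\ \vdash\ \chi\cond\eta\ \vdash\ \gamma\cond\delta.
\]
In particular, $\pi\sqsubseteq\rho$ implies $\pi\vdash\rho$.
\end{lemma}
\begin{proof}
We have $\alpha\equiv\chi\equiv\gamma$. If $L$ lacks $(CM)$, then also $\beta\equiv\eta\equiv\delta$, and $(CE)$ applies. Otherwise, $\beta\equiv\beta\wedge\eta$ gives $\alpha\cond\beta\vdash\chi\cond(\beta\wedge\eta)\vdash\chi\cond\eta$ by $(CE)$ and $(CM)$, and $\eta\equiv\eta\wedge\delta$ gives the second implication in the same way.
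\end{proof}

\begin{definition}
For a term $S$ and a formula $\gamma$, set
\[
S_\gamma=\{\beta : \alpha\cond\beta\in S\text{ for some }\alpha\equiv\gamma\}.
\]
The term $S$ \emph{forces} an atom if it contains that atom. It \emph{forces} $\gamma\cond\delta$ if $\gamma\cond\bigwedge X\sqsubseteq\gamma\cond\delta$ for some $X\subseteq S_\gamma$, called a \emph{witness}, where we require $|X|\ge1$ if $L$ lacks $(CN)$, and $|X|\le1$ if $L$ lacks $(CC)$.
\end{definition}

\begin{lemma}\label{Criterion}
A term $S$ is inconsistent iff it forces a prime $\rho$ with $\neg\rho\in S$.
\end{lemma}
\begin{proof}
If $X$ is a witness for $\gamma\cond\delta$, then $S\vdash\gamma\cond\bigwedge X$, by $(CE)$ together with $(CN)$ if $|X|=0$ and $(CC)$ if $|X|>1$. By Lemma~\ref{Between}, $S$ therefore implies every prime it forces. This proves the direction from right to left.

For the converse, let $v$ make exactly the forced primes true. Whether $\gamma\cond\delta$ is forced depends only on the $\equiv$-classes of $\gamma$ and $\delta$. If $L$ has $(CM)$, a witness for $\gamma\cond(\beta\wedge\delta)$ is a witness for both $\gamma\cond\beta$ and $\gamma\cond\delta$. If $L$ has $(CC)$, the union of witnesses for $\gamma\cond\beta$ and $\gamma\cond\delta$ is a witness for $\gamma\cond(\beta\wedge\delta)$. If $L$ has $(CN)$, then $\varnothing$ is a witness for $\gamma\cond\top$. So $v$ is an $L$-valuation. It satisfies the primes in $S$, since $\gamma\cond\delta\in S$ has the witness $\{\delta\}$. If no $\rho$ with $\neg\rho\in S$ is forced, then $v$ satisfies all of $S$, and $S$ is consistent.
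\end{proof}

\begin{remark}\label{Decide}
The lemma reduces the consistency of a term of depth $n$ to finitely many questions of provability of depth less than $n$. With disjunctive normal forms, this is a recursive decision procedure for $L$.
\end{remark}

Only $(CC)$ lets several conditionals act together. The next definition carries out this interaction in advance.

\begin{definition}
Let $S$ be a term. If $L$ lacks $(CC)$, set $\widehat S=S$. Otherwise, obtain $\widehat S$ from $S$ by replacing each member $\alpha\cond\beta$ by $\alpha\cond\bigwedge S_\alpha$, and each member $\neg(\gamma\cond\delta)$ by $\neg(\gamma\cond(\bigwedge S_\gamma\to\delta))$.
\end{definition}

\begin{lemma}\label{Clash}
Let $S$ and $T$ be consistent terms.
\begin{description}
\item[$(a)$] $S\vdash\widehat S$, $V^\dagger(\widehat S)\subseteq V^\dagger(S)$ and $d(\widehat S)\le d(S)$.
\item[$(b)$] If $S\cup T$ is inconsistent, there are primes $\pi\sqsubseteq\rho$ such that one of $\widehat S$, $\widehat T$ contains $\pi$ and the other contains $\neg\rho$.
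\end{description}
\end{lemma}
\begin{proof}
$(a)$ We may assume that $L$ has $(CC)$. If $S_\alpha\ne\varnothing$, then $S\vdash\alpha\cond\bigwedge S_\alpha$, which covers the first replacement. For the second, put $\sigma=\bigwedge S_\gamma$. If $S_\gamma=\varnothing$, then $(\sigma\to\delta)\equiv\delta$. Otherwise $S\vdash\gamma\cond\sigma$, and $\gamma\cond\sigma$ and $\gamma\cond(\sigma\to\delta)$ together imply $\gamma\cond\delta$, by $(CC)$ and Lemma~\ref{Between}. In both cases, $\neg(\gamma\cond\delta)\in S$ yields $S\vdash\neg(\gamma\cond(\sigma\to\delta))$. Finally, the copied formulas stand in a positive position under exactly one $\cond$, both in $S$ and in $\widehat S$. This gives the claims on variables and depth.

$(b)$ By Lemma~\ref{Criterion} and symmetry, we may assume that $S\cup T$ forces a prime whose negation is in $T$. Being consistent, $T$ does not force this prime. If it is an atom, it thus belongs to $S$, and we are done. Otherwise it is some $\gamma\cond\delta$, with a witness $X\subseteq S_\gamma\cup T_\gamma$ not contained in $T_\gamma$. So $S$ has a member $\alpha\cond\beta$ with $\alpha\equiv\gamma$ and $\beta\in X$. If $L$ lacks $(CC)$, then $X=\{\beta\}$, and the required pair is $\alpha\cond\beta\sqsubseteq\gamma\cond\delta$. If $L$ has $(CC)$, and hence $(CM)$, then $S_\alpha\cup T_\gamma\vdash\delta$, and the required pair is
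\[
\textstyle\alpha\cond\bigwedge S_\alpha\ \sqsubseteq\ \gamma\cond(\bigwedge T_\gamma\to\delta).\qedhere
\]
\end{proof}

\section{Uniform Interpolation with and without Polarities}
We first prove the main theorem, which is due to \cite{AIJ}. Then we show that without signs the same argument covers $(CEM)$.

\subsection{Uniform Lyndon Interpolation}\label{SecULIP}

\begin{theorem}\label{Main}
ULIP, and with it UIP and LIP, holds for each of $\lgc{E}$, $\lgc{M}$, $\lgc{EN}$, $\lgc{MN}$, $\lgc{MC}$, $\lgc{K}$, $\lgc{CE}$, $\lgc{CM}$, $\lgc{CEN}$, $\lgc{CMN}$, $\lgc{CMC}$, $\lgc{CK}$ and $\lgc{CKID}$. The interpolants are computable.
\end{theorem}

By Theorem~\ref{Implies}, it is enough to construct $\Ep\phi$.

\subsubsection{The basic conditional logics}\label{SecBasic}
Let $L$ be basic, fix $p$ and $\circ$, and abbreviate $\Ep$ to $\exists$. We define $\exists\phi$ and verify Definition~\ref{DefULIP} by induction on $d(\phi)$. For a literal $\ell$ of depth at most $d(\phi)$, let $\ell^*=\ell$ if $\ell$ is an atom or a negated atom, and let
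\[
(\alpha\cond\beta)^*=(\neg\exists\neg\alpha)\cond(\exists\beta),
\qquad
(\neg(\gamma\cond\delta))^*=\neg\bigl((\exists\gamma)\cond(\neg\exists\neg\delta)\bigr).
\]
Here $\exists$ is only applied to formulas of depth less than $d(\phi)$. By $(var)$ for these formulas, $V^\dagger(\ell^*)\subseteq V^\dagger(\ell)$, and $\ell^*$ is $p^\circ$-free in both displayed cases. Call $\ell$ \emph{good} if $\ell^*$ is $p^\circ$-free and $\ell\vdash\ell^*$, and define
\[
\exists\phi=\bigvee_{S\in D(\phi)}\ \bigwedge\{\ell^* : \ell\in\widehat S\text{ is good}\}.
\]
Conditions $(var)$ and $(i)$ follow at once from \eqref{DNF} and Lemma~\ref{Clash}$(a)$, and the definition is effective by Remark~\ref{Decide}.

For $(ii)$, let $\phi\vdash\psi$, where $\psi$ is $p^\circ$-free. Take any $S\in D(\phi)$ and $T\in D(\neg\psi)$. It suffices to find a good $\ell\in\widehat S$ such that $\ell^*$ is inconsistent with $T$, for then every disjunct of $\exists\phi$ is inconsistent with $\neg\psi$.

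As $S\cup T$ is inconsistent, Lemma~\ref{Clash}$(b)$ provides $\ell\in\widehat S$ and $m\in\widehat T$ with $\{\ell,m\}=\{\pi,\neg\rho\}$ and $\pi\sqsubseteq\rho$. By Lemma~\ref{Clash}$(a)$ and \eqref{DNF}, we have $T\vdash m$ and $V^\dagger(\neg m)\subseteq V^\dagger(\psi)$, so $\neg m$ is $p^\circ$-free. We show that $\ell$ is good and $\ell^*\vdash\neg m$. If $\pi=\rho$ is an atom, this is clear, since $\ell^*=\ell$ is $\neg m$ up to double negation. Otherwise, write $\pi=\alpha\cond\beta$ and $\rho=\gamma\cond\delta$, so that $\gamma\vdash\alpha$ and $\beta\vdash\delta$.
\begin{itemize}
\item If $\ell=\pi$ and $m=\neg\rho$, then $\neg\gamma$ and $\delta$ are $p^\circ$-free. The induction hypothesis, applied to $\neg\alpha\vdash\neg\gamma$ and $\beta\vdash\delta$, gives
\[
\gamma\vdash\neg\exists\neg\alpha\vdash\alpha\qquad\text{and}\qquad\beta\vdash\exists\beta\vdash\delta.
\]
\item If $\ell=\neg\rho$ and $m=\pi$, then $\alpha$ and $\neg\beta$ are $p^\circ$-free. The induction hypothesis, applied to $\gamma\vdash\alpha$ and $\neg\delta\vdash\neg\beta$, gives
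\[
\gamma\vdash\exists\gamma\vdash\alpha\qquad\text{and}\qquad\beta\vdash\neg\exists\neg\delta\vdash\delta.
\]
\end{itemize}
In both cases, Lemma~\ref{Between} yields $\ell\vdash\ell^*\vdash\neg m$, in the second by contraposition. This proves Theorem~\ref{Main} for the basic logics.\qed

\subsubsection{The modal logics and \texorpdfstring{$\lgc{CKID}$}{CKID}}\label{SecTransfer}
A \emph{translation} from one logic to another is a computable map $t$ on formulas that fixes the atoms and $\bot$, commutes with $\wedge,\vee,\to$, sends theorems to theorems, and satisfies $V^\dagger(\phi^t)\subseteq V^\dagger(\phi)$.

\begin{lemma}\label{Transfer}
Let $t$ be a translation from $L'$ to $L$ and $s$ a translation from $L$ to $L'$, with $(\phi^t)^s\equiv\phi$ in $L'$ for all $\phi$. If $L$ has ULIP (resp., UIP), then so does $L'$, with the interpolants $(\exists(\phi^t))^s$.
\end{lemma}
\begin{proof}
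Condition $(var)$ is clear, and $(i)$ follows by applying $s$ to $\phi^t\vdash\exists(\phi^t)$. If $\psi$ is $p^\circ$-free and $\phi\vdash\psi$ in $L'$, then $\psi^t$ is $p^\circ$-free and $\phi^t\vdash\psi^t$ in $L$. Hence $\exists(\phi^t)\vdash\psi^t$, and applying $s$ gives $(ii)$. For UIP, drop the signs.
\end{proof}

Let $L'$ be one of the six modal logics in Theorem~\ref{Main}, and $L$ the basic logic in the same row of Figure~\ref{FigLogics}. Set
\[
(\Box\beta)^t=\top\cond\beta^t\qquad\text{and}\qquad(\alpha\cond\beta)^s=\Box\beta^s.
\]
These maps send axioms to axioms. Moreover, $t$ turns an application of $(E)$ into two of $(CE)$, and $s$ turns an application of $(CE)$ into one direction of $(E)$. So both are translations, and $(\phi^t)^s=\phi$.

For $L'=\lgc{CKID}$ and $L=\lgc{CK}$, let $s$ be the identity and set
\[
(\alpha\cond\beta)^t=\alpha^t\cond(\alpha^t\to\beta^t).
\]
Both copies of $\alpha^t$ are in negative position, so $t$ respects polarities. It clearly preserves the rule $(CE)$. The operation $\beta\mapsto(\alpha\to\beta)$ commutes with $\wedge$ and sends both $\top$ and $\alpha$ to $\top$, up to classical equivalence. Hence the translated instances of $(CM)$, $(CC)$, $(CN)$ and $(ID)$ are theorems of $\lgc{CK}$, and $t$ is a translation. In $\lgc{CKID}$ we have $\alpha\cond\beta\equiv\alpha\cond(\alpha\to\beta)$, from left to right by $(CM)$, and from right to left by $(ID)$, $(CC)$ and $(CM)$. So $\phi^t\equiv\phi$ there, by induction on $\phi$.

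Lemma~\ref{Transfer} now completes the proof of Theorem~\ref{Main}.\qed

\subsection{Uniform Interpolation}\label{SecUIP}

\begin{theorem}[\cite{AIJ}]
UIP holds for $\lgc{CKCEM}$ and $\lgc{CKCEMID}$.
\end{theorem}
\begin{proof}
Let $L=\lgc{CKCEM}$, and read the definitions of Section~\ref{Terms} for this $L$. Thus $S$ forces $\gamma\cond\delta$ iff $S_\gamma\vdash\delta$. Call a term \emph{closed} if it contains $\gamma\cond\neg\delta$ whenever it contains $\neg(\gamma\cond\delta)$. By $(CEM)$, adding these literals turns a term into an equivalent closed term with the same depth and the same atoms, although not with the same polarities.

We claim that Lemma~\ref{Criterion} holds for closed $S$. The direction from right to left is unchanged. Suppose that $S$ forces no $\rho$ with $\neg\rho\in S$. Choose sets $\Sigma_\gamma$, depending only on $S_\gamma$, as follows: $\Sigma_\gamma$ is a maximal consistent extension of $S_\gamma$ if there is one, and the set of all formulas otherwise. Make an atom true iff it is in $S$, and $\gamma\cond\delta$ true iff $\delta\in\Sigma_\gamma$. Each $\Sigma_\gamma$ is deductively closed and contains $\delta$ or $\neg\delta$ for every $\delta$, so this is an $L$-valuation. It satisfies the primes in $S$. If $\neg(\gamma\cond\delta)\in S$, then $S_\gamma\nvdash\delta$ and $\neg\delta\in S_\gamma$, so $\Sigma_\gamma$ is consistent and omits $\delta$. Hence $S$ is satisfied, which proves the claim.

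Lemmas~\ref{Between} and~\ref{Clash}$(a)$ hold with the same proofs. So does Lemma~\ref{Clash}$(b)$ for closed $S$ and $T$, because $S\cup T$ is then closed. Now close all terms in $D(\phi)$ and $D(\neg\psi)$, and drop the signs in Subsubsection~\ref{SecBasic}. The argument there proves UIP for $\lgc{CKCEM}$.

For $\lgc{CKCEMID}$, apply Lemma~\ref{Transfer} with the maps used for $\lgc{CKID}$. The translated instances of $(CEM)$ are theorems of $\lgc{CKCEM}$, since $\alpha\cond\beta\vdash\alpha\cond(\alpha\to\beta)$ for all $\alpha$ and $\beta$.
\end{proof}

\section{Negative Results}\label{SecNeg}
The two counterexamples of \cite{AIJ} can also be checked with valuations. Note first that erasing $\Box$, or reading $\cond$ as $\to$, turns the theorems of every logic in Figure~\ref{FigLogics} into tautologies. So these logics agree with classical logic on propositional formulas.

\begin{theorem}
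CIP, and hence also UIP and ULIP, fails for $\lgc{EC}$, $\lgc{ECN}$, $\lgc{CEC}$ and $\lgc{CECN}$.
\end{theorem}
\begin{proof}
Let $L$ be one of these logics, and in $\mathcal{L}_\cond$ read $\Box\beta$ as $\top\cond\beta$. Put $\sigma=\neg q\wedge r$ and $\tau=p\wedge q$. As $\sigma\wedge\tau\equiv\bot$, we have $\Box\sigma\vdash\Box\tau\to\Box\bot$. For $\xi\in\{\sigma,\tau\}$, let $v_\xi$ make all atoms false, and make $\Box\beta$ (or any $\alpha\cond\beta$) true iff $\beta\equiv\xi$ or $\beta\equiv\top$. These are $L$-valuations, so an interpolant $\theta$ would be true under $v_\sigma$ and false under $v_\tau$. But no $\beta$ with $V(\beta)\subseteq\{q\}$ is equivalent to $\xi$, since substituting $\bot$ for $p$ and $r$ would then give $\beta\equiv\bot$, and hence $\xi\equiv\bot$. As $V(\theta)\subseteq\{q\}$, the two valuations agree on $\theta$, a contradiction.
\end{proof}

\begin{theorem}
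LIP, and hence also ULIP, fails for $\lgc{CKCEM}$ and $\lgc{CKCEMID}$.
\end{theorem}
\begin{proof}
Let $L$ be either logic. By $(CEM)$, $\neg(q\cond r)\vdash q\cond\neg r$. The atom $q$ is only positive on the left and only negative on the right, so a Lyndon interpolant $\theta$ would not contain $q$. Substituting $p$ for $q$ in $\neg(q\cond r)\vdash\theta$ would then give $\neg(p\cond r)\vdash\theta\vdash q\cond\neg r$. To refute this, choose sets $\Sigma_\alpha$, depending only on the $\equiv$-class of $\alpha$: a maximal consistent set containing $\alpha$ if there is one, and the set of all formulas otherwise. Since $p\not\equiv q$, we can arrange that $\neg r\in\Sigma_p$ and $r\in\Sigma_q$. Any valuation that makes $\alpha\cond\beta$ true iff $\beta\in\Sigma_\alpha$ is an $L$-valuation, and it falsifies both $p\cond r$ and $q\cond\neg r$.
\end{proof}

\begin{thebibliography}{99}
\small
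\bibitem{AIJ} A.~Akbar Tabatabai, R.~Iemhoff and R.~Jalali. Uniform Lyndon interpolation for basic non-normal modal and conditional logics. arXiv:2208.05202, 2022.
\bibitem{BCI} N.~Bezhanishvili, B.~ten Cate and R.~Iemhoff. Six proofs of interpolation for the modal logic K. arXiv:2510.16398, 2025.
\bibitem{Bienvenu} M.~Bienvenu. Prime implicate normal form for $\mathcal{ALC}$ concepts. In \emph{Proceedings of AAAI}, 2008.
\bibitem{CCMV} B.~ten Cate, W.~Conradie, M.~Marx and Y.~Venema. Definitorially complete description logics. In \emph{Proceedings of KR}, 2006.
\bibitem{Chellas} B.~F.~Chellas. \emph{Modal Logic: An Introduction}. Cambridge University Press, 1980.
\bibitem{Dvorkin1} L.~Dvorkin. Monotonicity versus positivity in modal logics. arXiv:2602.02837, 2026.
\bibitem{Dvorkin2} L.~Dvorkin. Lyndon interpolation and amalgamation properties. arXiv:2612.35424, 2026.
\bibitem{Ghilardi} S.~Ghilardi. An algebraic theory of normal forms. \emph{Annals of Pure and Applied Logic} 71, 1995.
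\bibitem{GZ} S.~Ghilardi and M.~Zawadowski. Undefinability of propositional quantifiers in the modal system S4. \emph{Studia Logica} 55, 1995.
\bibitem{GJK} I.~van der Giessen, R.~Jalali and R.~Kuznets. Interpolation in proof theory. arXiv:2602.16318, 2026.
\bibitem{Kurahashi} T.~Kurahashi. Uniform Lyndon interpolation property in propositional modal logics. \emph{Archive for Mathematical Logic} 59, 2020.
\bibitem{Orlandelli} E.~Orlandelli. Sequent calculi and interpolation for non-normal modal and deontic logics. \emph{Logic and Logical Philosophy} 30, 2021.
\bibitem{Pattinson} D.~Pattinson. The logic of exact covers: completeness and uniform interpolation. In \emph{Proceedings of LICS}, 2013.
\bibitem{PS} D.~Pattinson and L.~Schr\"oder. Generic modal cut elimination applied to conditional logics. \emph{Logical Methods in Computer Science} 7(1), 2011.
\bibitem{Pitts} A.~M.~Pitts. On an interpretation of second order quantification in first order intuitionistic propositional logic. \emph{Journal of Symbolic Logic} 57, 1992.
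\bibitem{SV} L.~Santocanale and Y.~Venema. Uniform interpolation for monotone modal logic. In \emph{Advances in Modal Logic} 8, 2010.
\bibitem{SSP} F.~Seifan, L.~Schr\"oder and D.~Pattinson. Uniform interpolation in coalgebraic modal logic. In \emph{Proceedings of CALCO}, 2017.
\bibitem{Shavrukov} V.~Yu.~Shavrukov. Subalgebras of diagonalizable algebras of theories containing arithmetic. \emph{Dissertationes Mathematicae} 323, 1993.
\bibitem{Vardi} M.~Y.~Vardi. On the complexity of epistemic reasoning. In \emph{Proceedings of LICS}, pages 243--252, 1989.
\bibitem{Visser} A.~Visser. Uniform interpolation and layered bisimulation. In \emph{G\"odel '96}, Lecture Notes in Logic 6, 1996.
\end{thebibliography}

\end{document}
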